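\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\surf}{\mathcal{S}}

\title{Shortest Closed Curves on Non-Orientable Surfaces\\ via the Intersection Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulavka, Colin de Verdi\`ere, and Fuladi showed how to find a shortest non-separating simple closed curve of each topological type on a non-orientable surface of genus~$g$ and size~$n$. Their main theorem, about curves with prescribed crossing parities with a canonical system of loops, is proved by building an orienting curve, extending it to a system of loops, and following this system through a sequence of cut-and-paste moves.

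We prove the same theorem, with the same running time, without these three steps. Our algorithm takes $g$ fundamental cycles of one shortest-path tree and does linear algebra on their intersection matrix modulo two. For non-orienting curves of given sidedness, one argument replaces four cases and takes $O(g^3n\log n)$ time, where the earlier bounds went up to $O(g^5n\log n)$. We also shorten the proof that finding a shortest orienting curve is NP-hard.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Two properties determine a non-separating simple closed curve on a non-orientable surface up to homeomorphism. The curve is \emph{one-sided} or \emph{two-sided}, according to whether a thin neighborhood of it is a M\"obius band or an annulus. It is \emph{orienting} or \emph{non-orienting}, according to whether its complement is orientable or not. The problem considered here is to find a shortest curve of a prescribed type.

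Both properties can be read from the crossings of the curve with a canonical system of loops, but such a system is delicate to construct. They can also be read from the intersection form of the surface, which is easy to compute. The purpose of this paper is to show how much shorter the proofs become from the second point of view.

\subsection{Previous Works}

The problem was posed and solved by Bulavka, Colin de Verdi\`ere, and Fuladi~\cite{bcf}. All their algorithms derive from one theorem, restated below as Theorem~\ref{T:main}, whose proof has two parts.

The first part~\cite[Sections~4--6]{bcf} finds the crossing parities of each edge with a canonical system of loops. It computes an orienting curve, cuts along it, and runs the algorithm of Lazarus, Pocchiola, Vegter, and Verroust~\cite{lpvv} on the resulting surface. It then assembles a ``standard'' system of loops and relates it to a canonical one through matrices derived by cutting and pasting polygons. Odd and even genus are treated separately. The conclusion of~\cite{bcf} sketches an alternative, which is to execute Brahana's proof of the classification of surfaces~\cite{brahana} on an arbitrary system of loops while updating the parities after each move.

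The second part~\cite[Sections~7--9]{bcf} computes a shortest system of loops, searches for shortest paths in a covering space, and makes the resulting curve simple. It adapts the method of Erickson and Nayyeri~\cite{en}, of which other versions appear in the work of Erickson~\cite{erickson} and of Borradaile, Chambers, Fox, and Nayyeri~\cite{bcfn}.

\subsection{Our Results}

We give a new proof of Theorem~\ref{T:main} and of the three results of~\cite{bcf} below. The terminology is recalled in Section~\ref{S:prelims}.

\begin{theorem}\label{T:hard}
Deciding whether a cross-metric surface has an orienting curve of length at most a given integer is NP-hard, even if all weights equal one.
\end{theorem}

\begin{theorem}\label{T:orienting}
On a non-orientable cross-metric surface of genus~$g$ and size~$n$, a shortest orienting curve can be found in $2^{O(g)}n\log n$ time. The output has multiplicity at most two.
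\end{theorem}

\begin{theorem}\label{T:nonorienting}
On a non-orientable cross-metric surface of genus~$g$ and size~$n$, a shortest non-separating, non-orienting simple closed curve of prescribed sidedness can be found, if there is one, in $O(g^3n\log n)$ time. The output has multiplicity at most two.
\end{theorem}

In~\cite{bcf}, this last bound is obtained for one-sided curves in even genus; the three other cases have a factor $g^4$ or~$g^5$ in place of~$g^3$.

\subsection{Techniques and Organization of the Paper}

Crossing parities with a system of loops depend only on the homology classes of the loops. On a non-orientable surface, \emph{every} orthonormal basis for the intersection form consists of the classes of some canonical system. So the algorithm needs no loops, and the first part of the proof in~\cite{bcf} can be replaced by a Gram--Schmidt process. Moreover, this process may start from any basis. We take one from a shortest-path tree, which also supplies the paths required by the second part.

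The covering space argument of the second part is retained, in condensed form, and we claim no novelty for it. As in~\cite{bcf}, it calls a multiple-source shortest path data structure (Theorem~\ref{T:mssp}). This is the only result beyond textbook material that our algorithms use without proof.

Section~\ref{S:prelims} gives the background. Section~\ref{S:main} states Theorem~\ref{T:main} and a version of it without loops, Proposition~\ref{P:main}, which already implies Theorems~\ref{T:orienting} and~\ref{T:nonorienting}. The proposition is proved in Section~\ref{S:algo}, Theorem~\ref{T:main} in Section~\ref{S:proof}, and Theorem~\ref{T:hard} in Section~\ref{S:hard}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelims}

\subsection{Combinatorial and Cross-Metric Surfaces}

Throughout, $\surf$ is a compact connected surface without boundary, and \emph{genus} means Euler genus, $g=2-\chi(\surf)$. A \emph{combinatorial surface} $(\surf,G)$ is given by a graph~$G$ with positive edge weights, embedded in~$\surf$ so that all faces are disks. Its \emph{size}~$n$ is the total number of vertices, edges, and faces; note that $g\le n$.

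Let $G^*$ be the dual graph, with the same weights. In the \emph{cross-metric surface} $(\surf,G^*)$, curves are in general position with respect to~$G^*$ and are stored by their overlay with it. The \emph{length} of a curve is the total weight of its crossings with~$G^*$, and its \emph{multiplicity} is its largest number of crossings with one edge. The sequence of edges crossed by a closed curve defines a closed walk in~$G$, homotopic to the curve and of the same length.

The following data structure is due to Cabello, Chambers, and Erickson~\cite{cce}. The deterministic bound is that of Erickson, Fox, and Lkhamsuren.

\begin{theorem}[{\cite[Theorem~5.1]{efl}}]\label{T:mssp}
Let $f$ be a face of an orientable combinatorial surface of genus~$h$ and size~$N$. After $O((h+1)^2N\log N)$ preprocessing time, the distance between any vertex of~$f$ and any vertex of the graph can be reported in $O(\log N)$ time.
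\end{theorem}

\subsection{Topological Characterizations via the Intersection Form}

We recall some standard facts; see, e.g.,~\cite{benedetti}. The vector space $H=H_1(\surf;\Z_2)$ has dimension~$g$, and each of its elements is the class~$[c]$ of a closed curve~$c$. The parity of the number of crossings of two transverse closed curves $c$ and~$d$ depends only on their classes, and is written $[c]\cdot[d]$. This \emph{intersection form} is bilinear, symmetric, and non-degenerate. A closed curve~$c$ reverses the orientation if and only if $[c]\cdot[c]=1$; for a simple curve, this means being one-sided.

Over~$\Z_2$ the map $x\mapsto x\cdot x$ is linear. Hence there is a unique class~$\omega$ with
\[
  \omega\cdot x=x\cdot x\qquad\text{for all }x\in H,
\]
and $\omega\ne0$ exactly when $\surf$ is non-orientable. The next lemma is classical; \cite{bcf} uses a version in coordinates, due to Schaefer and \v{S}tefankovi\v{c}~\cite{ss}.

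\begin{lemma}\label{L:types}
A simple closed curve~$c$ on a non-orientable surface is separating if and only if $[c]=0$, and orienting if and only if $[c]=\omega$.
\end{lemma}
\begin{proof}
A separating curve is a boundary, while a non-separating one is crossed exactly once by some closed curve. This gives the first claim.

If $[c]=\omega$, then every closed curve~$d$ avoiding~$c$ has $[d]\cdot[d]=[c]\cdot[d]=0$, so $\surf\setminus c$ is orientable. Conversely, suppose that $\surf\setminus c$ is oriented. By continuity, the orientations on the two local sides of~$c$ agree all along~$c$ or disagree all along~$c$. The first option would orient~$\surf$. So a closed curve reverses the orientation exactly when it crosses~$c$ an odd number of times, which says that $[c]=\omega$.
\end{proof}

\subsection{Canonical Systems of Loops}

Consider simple loops $\ell_1,\dots,\ell_g$, disjoint except for a common basepoint. They form a \emph{canonical system of loops}~$L$ if they cut $\surf$ into a polygon whose boundary reads $\ell_1\ell_1\cdots\ell_g\ell_g$ (for $\surf$ non-orientable) or $\ell_1\ell_2\bar\ell_1\bar\ell_2\cdots\ell_{g-1}\ell_g\bar\ell_{g-1}\bar\ell_g$ (for $\surf$ orientable), a bar denoting reversal. The \emph{signature} of a closed curve~$c$ is its vector of crossing parities,
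\[
  \sigma(c,L)=\bigl([\ell_1]\cdot[c],\dots,[\ell_g]\cdot[c]\bigr)\in\Z_2^g.
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Technical Result}\label{S:main}

Let $(\surf,G^*)$ be a cross-metric surface, orientable or not, of genus $g\ge1$ and size~$n$, and let $k\ge1$. Here is the main theorem of~\cite{bcf}.

\begin{theorem}\label{T:main}
There is a canonical system of loops~$L$, depending only on $(\surf,G^*)$, with the following property. Given a linear map $\rho:\Z_2^g\to\Z_2^k$ and a set $A\subseteq\Z_2^k$, a shortest closed curve~$c$ with $\rho(\sigma(c,L))\in A$ can be found, if there is one, in $O(g^38^kkn\log n)$ time. The output is simple and has multiplicity at most two.
\end{theorem}

We will deduce it from the following statement, in which no system of loops appears.

\begin{proposition}\label{P:main}
In $O(g^2n+n\log n)$ time, one can compute a basis $b_1,\dots,b_g$ of~$H$, the matrix $(b_i\cdot b_j)$, and the coordinates of~$\omega$, after which the following problem can be solved.

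The input consists of classes $y_1,\dots,y_k$ written in this basis, a set $A\subseteq\Z_2^k$, and a non-empty set $I\subseteq\{1,\dots,g\}$. Call $x\in H$ \emph{admissible} if $(y_1\cdot x,\dots,y_k\cdot x)\in A$, and assume that each non-zero admissible~$x$ has $b_i\cdot x=1$ for some $i\in I$. Then a shortest closed curve of admissible class can be found, if there is one, in $O(|I|\,g^28^kkn\log n)$ time. The output is simple and has multiplicity at most two.
\end{proposition}

By non-degeneracy, $I=\{1,\dots,g\}$ always satisfies the assumption. Before proving the proposition, we derive the two algorithmic results from it.

\begin{proof}[Proof of Theorem~\ref{T:orienting}, assuming Proposition~\ref{P:main}]
Take $k=g$, $y_i=b_i$, $I=\{1,\dots,g\}$, and $A=\{(b_1\cdot\omega,\dots,b_g\cdot\omega)\}$. The only admissible class is~$\omega$, and Lemma~\ref{L:types} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonorienting}, assuming Proposition~\ref{P:main}]
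Let $s=1$ if a one-sided curve is requested, and $s=0$ otherwise. By Lemma~\ref{L:types}, the classes allowed are the $x\notin\{0,\omega\}$ with $\omega\cdot x=s$.

As $\omega\neq0$, we can number the basis so that $\omega\cdot b_1=1$. The $g-1$ classes $z_i=b_i+(\omega\cdot b_i)\,b_1$, for $i\ge2$, are independent and orthogonal to~$\omega$. Hence $x\notin\{0,\omega\}$ if and only if $z_i\cdot x=1$ for some~$i$. For each $i\ge2$, apply the proposition with $(y_1,y_2)=(\omega,z_i)$, $A=\{(s,1)\}$, and $I=\{1,i\}$. This choice of~$I$ is valid because $z_i\cdot x=1$ forces $b_1\cdot x=1$ or $b_i\cdot x=1$. Each of the $g-1$ calls takes $O(g^2n\log n)$ time, and we keep the shortest curve found.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing Shortest Curves with Given Intersection Numbers}\label{S:algo}

Two short lemmas precede the proof of Proposition~\ref{P:main}. The first is the classical construction of a non-crossing Euler tour by merging circuits. It is also used in~\cite{bcf}; since we can afford $O(n\log n)$ time, a single sweep suffices.

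\begin{lemma}\label{L:simple}
From a closed walk~$c$ with $m$ edges in~$G$, one can compute in $O(m+n\log n)$ time a simple closed curve in $(\surf,G^*)$ that has class~$[c]$, has multiplicity at most two, and is no longer than~$c$. In particular, on any surface, every class contains a simple closed curve.
\end{lemma}
\begin{proof}
If $m=0$, take a small circle. Otherwise, for each edge used by~$c$, mark one point on the dual edge if it is used an odd number of times, and two points if not. Each face of~$G^*$, viewed as a polygon, has an even number of marks on its boundary. Number them $1,\dots,2t$ in cyclic order, and join $2j-1$ to~$2j$, for each~$j$, by disjoint arcs in the face. This gives a family of disjoint simple closed curves.

Now go through all faces and all $j<t$. Whenever the marks $2j$ and $2j+1$ lie on different curves, replace their current arcs $\{p,2j\}$ and $\{2j+1,q\}$ in that face by $\{2j,2j+1\}$ and $\{p,q\}$. This merges the two curves, and creates no crossing because the two marks are consecutive. With a union--find structure, the tests take $O(n\log n)$ time in total.

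At the end, the marks of any one face lie on a common curve. Since $c$ is connected, only one curve is left. It crosses each dual edge at most as often as $c$ uses the corresponding edge, and with the same parity, so it has the required properties.
\end{proof}

The second lemma isolates the cutting trick of~\cite{en}.

\begin{lemma}\label{L:path}
Theorem~\ref{T:mssp} remains true if the face~$f$ is replaced by a shortest path~$P$.
\end{lemma}
\begin{proof}
We may assume that $P$ has an edge. Slit the surface along~$P$, fill the slit with a new face, and apply Theorem~\ref{T:mssp} to this face. Walks in the new graph project to walks of the same length in the old one. Conversely, let $u$ be a vertex of~$P$ and $v$ any vertex. As $P$ is a shortest path, some shortest path from $u$ to~$v$ follows~$P$ up to some vertex and never meets~$P$ afterwards. Such a path survives the slitting. So the distance from $u$ to~$v$ is the least of the at most four distances between a copy of~$u$ and a copy of~$v$.
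\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:main}]
\emph{The basis.} Let $T$ be a shortest-path tree of~$G$ with an arbitrary root. Complete it to a tree--cotree decomposition~\cite{eppstein}: choose a spanning tree of~$G^*$ that does not cross~$T$, and let $e_1,\dots,e_g$ be the edges of~$G$ that are neither in~$T$ nor crossed by this tree. Let $B_i$ be the cycle in $T+e_i$. The graph $T+e_1+\dots+e_g$ cuts $\surf$ into a disk, so the $g$ classes $b_i=[B_i]$ span~$H$ and form a basis.

Draw a curve running closely alongside~$B_i$, crossing $B_i$ once to close up if $B_i$ is one-sided. It has class~$b_i$ and crosses each edge~$e$ of~$G$ at most twice. Let $\beta_i(e)$ be the parity of this number of crossings; all these bits are found in $O(gn)$ time. The sum of $\beta_i$ along any closed walk~$c$ is $b_i\cdot[c]$. This yields the matrix $(b_i\cdot b_j)$ in $O(g^2n)$ time, and then $\omega$ in $O(g^3)$ time, by solving the equations $\omega\cdot b_i=b_i\cdot b_i$.

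\smallskip\emph{The cover.} Taking linear combinations of the~$\beta_i$, we obtain in $O(kgn)$ time labels $\alpha(e)\in\Z_2^{k+1}$ whose sum along any closed walk~$c$ is
\[
  \alpha(c)=\bigl(y_1\cdot[c],\dots,y_k\cdot[c],\ \omega\cdot[c]\bigr).
\]
Thus $[c]$ is admissible if and only if $\alpha(c)\in A\times\Z_2$. Let $\tilde G$ have a vertex $(v,\nu)$ for each vertex~$v$ of~$G$ and each $\nu\in\Z_2^{k+1}$. For each edge $e=uv$ and each~$\nu$, join $(u,\nu)$ to $(v,\nu+\alpha(e))$ by an edge of the same weight as~$e$. For any fixed~$\nu$, the closed walks~$c$ based at~$v$ with $\alpha(c)=a$ are exactly the projections of the walks from $(v,\nu)$ to $(v,\nu+a)$.

Face boundaries of~$G$ have class zero, so they lift to closed walks. Filling these with disks embeds $\tilde G$ in a cover of~$\surf$ with $2^{k+1}$ sheets, built in $O(2^kkn)$ time; this is the voltage construction~\cite{gt}. The cover is orientable, because its closed walks project to walks~$c$ with $\omega\cdot[c]=0$. A component with $d$ sheets has Euler characteristic $d(2-g)$, so each component has genus $O(2^kg)$ and size $O(2^kn)$.

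\smallskip\emph{The search.} If $0\in A$, return a small circle. Otherwise, every closed walk~$c$ of admissible class has $b_i\cdot[c]=1$ for some $i\in I$, and so shares a vertex with~$B_i$. It therefore meets one of the at most $2|I|$ paths of~$T$ that go from the root to an endpoint of some~$e_i$ with $i\in I$.

For each of these paths, choose a lift~$\tilde P$. It is a shortest path in~$\tilde G$, since projection preserves lengths. Apply Lemma~\ref{L:path} to~$\tilde P$ in its component, and query the distance from $(v,\nu)$ to $(v,\nu+a)$ for every vertex $(v,\nu)$ of~$\tilde P$ and every $a\in A\times\Z_2$, skipping the targets in other components. There are $O(2^kn)$ queries, so the time per path is
\[
  O\bigl((2^kg)^2\cdot2^kn\log(2^kn)\bigr)=O(g^28^kkn\log n).
\]
The least distance found is the least length of a closed walk of admissible class; if no distance is found, there is no such walk. One run of Dijkstra's algorithm in~$\tilde G$ recovers an optimal walk, and Lemma~\ref{L:simple} turns it into a simple closed curve of multiplicity at most two. This curve is optimal, because every closed curve in $(\surf,G^*)$ has the class and the length of some closed walk.
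\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

It remains to find the classes of the loops of some canonical system. Classes $u_1,u_2,\dots$ are \emph{orthonormal} if $u_i\cdot u_i=1$ and $u_i\cdot u_j=0$ for $i\ne j$. The existence statement in the next lemma goes back to Albert~\cite{albert}.

\begin{lemma}\label{L:gram}
If $\surf$ is non-orientable, an orthonormal basis of~$H$ can be computed from the matrix $(b_i\cdot b_j)$ in $O(g^4)$ time.
\end{lemma}
\begin{proof}
Let $i\le g$, and suppose that $u_1,\dots,u_{i-1}$ are orthonormal with sum different from~$\omega$; this holds for $i=1$ since $\omega\ne0$. Then $\omega$ is not in their span, for its coefficients would be $\omega\cdot u_j=1$. So the $i$ linear equations
\[
  \omega\cdot u=1,\qquad u_1\cdot u=\dots=u_{i-1}\cdot u=0
\]
are independent and have $2^{g-i}$ solutions, each of which extends the orthonormal family. By Gaussian elimination, pick a solution~$u_i$. If $i<g$ there are at least two, so we can ensure that $u_1+\dots+u_i\ne\omega$.
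\end{proof}

The following lemma is a form of the theorem that every isometry of~$H$ is induced by a homeomorphism, due to McCarthy and Pinkall~\cite{mp}; see also Gadgil and Pancholi~\cite{gp}. We prove it by the familiar device of splitting off one M\"obius band at a time. The algorithm executes no part of this proof.

\begin{lemma}\label{L:realize}
For every orthonormal basis $u_1,\dots,u_g$ of~$H$, there is a canonical system of loops with $[\ell_i]=u_i$ for all~$i$.
\end{lemma}
\begin{proof}
We first show, by induction on $g\ge0$, that $\surf$ contains disjoint M\"obius bands $M_1,\dots,M_g$ whose core curves have classes $u_1,\dots,u_g$. Let $g\ge1$. By Lemma~\ref{L:simple}, $u_1$ contains a simple closed curve. As $u_1\cdot u_1=1$, this curve is the core of a M\"obius band~$M_1$. Replacing $M_1$ by a disk~$D$ gives a surface~$\surf'$ of genus $g-1$. The map
\[
  H_1(\surf';\Z_2)\cong H_1(\surf'\setminus D;\Z_2)\longrightarrow H
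\]
preserves intersection numbers, so it is injective. Its image lies in~$u_1^\perp$, and equals it by dimension. Thus $u_2,\dots,u_g$ form an orthonormal basis for~$\surf'$. Induction gives the other bands in~$\surf'$, and an isotopy moves them off~$D$.

By Euler's formula, removing the $g$ bands leaves a sphere with $g$ holes. Choose a basepoint in it, and stretch the bands along disjoint arcs until they touch at the basepoint, in cyclic order. What remains outside the bands is a polygon with sides $\partial M_1,\dots,\partial M_g$. Deform the core of~$M_i$ into a simple loop~$\ell_i$ that meets $\partial M_i$ only at the basepoint. It cuts $M_i$ into a triangle with sides $\ell_i,\ell_i,\partial M_i$. Gluing these triangles to the polygon produces the boundary word $\ell_1\ell_1\cdots\ell_g\ell_g$.
\end{proof}

The orientable counterpart of these two lemmas is well known (compare~\cite[Chapter~6]{fm}), and has nearly the same proof.

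\begin{lemma}\label{L:orientable}
If $\surf$ is orientable, the classes of the loops of some canonical system can be computed from the matrix $(b_i\cdot b_j)$ in $O(g^4)$ time.
\end{lemma}
\begin{proof}
Here $x\cdot x=0$ for all~$x$. Choose $u_1,u_2$ with $u_1\cdot u_2=1$, and continue in their orthogonal complement to obtain a basis $u_1,\dots,u_g$.

We claim that $u_1$ and~$u_2$ contain simple closed curves crossing exactly once. Take a simple curve~$\gamma$ in~$u_1$. It is non-separating, so some simple closed curve~$\delta$ crosses it exactly once, and a neighborhood of $\gamma\cup\delta$ is a one-holed torus. Write $u_2=[\delta]+\varepsilon[\gamma]+z$, with $z$ orthogonal to $[\gamma]$ and~$[\delta]$. Replacing the torus by a disk, as above, shows that $z$ contains a simple closed curve outside the torus. Apply a Dehn twist along~$\gamma$ to~$\delta$ if $\varepsilon=1$, and join the result to that curve by a thin band avoiding~$\gamma$. This proves the claim.

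Now repeat the proof of Lemma~\ref{L:realize}, with neighborhoods of such pairs in place of the M\"obius bands. In the last step, drag the crossing point of the $i$th pair to the basepoint. For a suitable choice among the four corners at the crossing, the pair cuts its one-holed torus into a pentagon that contributes $\ell_{2i-1}\ell_{2i}\bar\ell_{2i-1}\bar\ell_{2i}$ to the boundary word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Compute the basis of Proposition~\ref{P:main}. By Lemmas~\ref{L:gram} and~\ref{L:realize}, or by Lemma~\ref{L:orientable}, we obtain in $O(g^4)=O(g^3n)$ time the classes $u_1,\dots,u_g$ of the loops of a canonical system~$L$, chosen without reference to $\rho$ or~$A$. Let $(\rho_{ji})$ be the matrix of~$\rho$, and put $y_j=\sum_i\rho_{ji}u_i$. Every closed curve~$c$ satisfies
\[
  \rho(\sigma(c,L))=\bigl(y_1\cdot[c],\dots,y_k\cdot[c]\bigr),
\]
so Proposition~\ref{P:main} with $I=\{1,\dots,g\}$ gives the theorem.
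\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NP-Hardness for Orienting Curves}\label{S:hard}

As in~\cite{bcf}, which adapts a reduction of Chambers, Colin de Verdi\`ere, Erickson, Lazarus, and Whittlesey~\cite{ccelw}, we put a crosscap at each vertex of a plane graph. A single loop edge can serve as the crosscap, in place of a grid with small weights.

\begin{proof}[Proof of Theorem~\ref{T:hard}]
It is NP-hard to decide whether a connected planar graph~$K$ with $m\ge3$ vertices has a Hamiltonian cycle~\cite{gjt}. Embed $K$ in the sphere. Choose disjoint small closed disks, one for each vertex~$v$, touching $K$ only at~$v$. Remove the interior of each disk and identify antipodal points of its boundary, which becomes a one-sided loop~$e_v$ at~$v$. Let $G$ consist of~$K$ and these loops, with unit weights. Its faces are disks, so we obtain a combinatorial surface $(\surf,G)$ of genus~$m$.

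The loops are disjoint and one-sided, so their classes form an orthonormal basis of~$H$, and $\omega=\sum_v[e_v]$. Each loop occurs twice on a single face, so the face boundaries of $G$ and of~$K$ agree modulo two. Since $K$ is plane, all its cycles therefore have class zero. It follows that a closed walk in~$G$ has class~$\omega$ if and only if it uses every loop~$e_v$ an odd number of times.

Such a walk takes at least $m$ steps along the loops, and its other steps form a closed walk in~$K$ through all $m$ vertices. If its length is at most~$2m$, the latter walk is a Hamiltonian cycle. Conversely, inserting the loops into a Hamiltonian cycle gives a walk of class~$\omega$ and length~$2m$. By Lemmas~\ref{L:types} and~\ref{L:simple}, $K$ is thus Hamiltonian if and only if $(\surf,G^*)$ has an orienting curve of length at most~$2m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

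Three comments delimit what has been done.
\begin{itemize}
\item Theorem~\ref{T:mssp} matters only for speed. If the distances in the cover are computed by Dijkstra's algorithm from each source, the algorithms become entirely elementary and run in $O(n^2\log n)$ time for fixed $g$ and~$k$.
\item Proposition~\ref{P:main} searches only from the shortest paths covering the cycles that the curve may be forced to cross, as Erickson~\cite{erickson} does for non-separating cycles. The gain in Theorem~\ref{T:nonorienting} comes from choosing $g-1$ test classes~$z_i$ that each involve at most two such cycles.
\item The linear-time construction of an orienting curve and the $O(gn)$-time construction of a standard system of loops in~\cite{bcf} are useful results in their own right. Our proof avoids them and does not reprove them.
\end{itemize}

\end{document}
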